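\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\td}{tr\,deg}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Affine embeddings with finitely many orbits]{Homogeneous spaces whose affine embeddings\\ have finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the quasi-affine homogeneous spaces $G/H$ of a connected reductive group all of whose affine embeddings have finitely many orbits. This solves a problem of Arzhantsev and Timashev, in every characteristic other than $2$. More precisely, let $G/H$ have complexity $c\geqslant 1$ and admit a nontrivial affine embedding. We prove that the largest modality of its affine embeddings is $c$ if some extension of $H$ by a one-dimensional torus has complexity $c$, and is $c-1$ otherwise. We also compute this number for reductive groups in characteristic $2$ and for all connected affine groups in characteristic $0$. Finally, in arbitrary characteristic, we characterize the spaces without nontrivial affine embeddings, answering a question of Arzhantsev and Tennova, and we list the groups whose orbit closures in linear representations always have finitely many orbits.
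\end{abstract}

\section{Introduction}

Sometimes the stabilizer of a point of an affine $G$-variety already forces the closure of its orbit to consist of finitely many orbits. Here $G$ is a connected affine algebraic group. An \emph{affine embedding} of a homogeneous space $G/H$ is an irreducible affine $G$-variety containing $G/H$ as an open orbit; one exists if and only if $G/H$ is quasi-affine. The property in question is
\begin{center}
(AF)\quad \emph{every affine embedding of $G/H$ has finitely many $G$-orbits.}
\end{center}
For reductive $G$ in characteristic zero, three kinds of examples are classical.

The first are the spherical spaces, those in which a Borel subgroup has an open orbit \cite{Se73}, \cite{LV83}. If one asks for finiteness in all embeddings, affine or not, then there are no other examples \cite{Ak85}.

The second are the \emph{affinely closed} spaces, whose only affine embedding is $G/H$ itself. By Luna's theorem \cite{Lu75}, these are the spaces for which $H$ is reductive and $N_G(H)/H$ is finite. Their \emph{complexity} $c(G/H)$, the codimension of a general orbit of a Borel subgroup, can be arbitrarily large.

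The third are the quasi-affine homogeneous spaces of ${\rm SL}_2$ \cite{Po73}.

Arzhantsev and Timashev \cite{AT01} posed the problem of characterizing all quasi-affine homogeneous spaces of reductive groups with property (AF); see also \cite{Ar07}. Our first result solves it. By a \emph{toric extension} of $H$ we mean a closed subgroup $H_1$ with $H\subset H_1\subseteq N_G(H)$ such that $H_1/H$ is a one-dimensional torus.

\begin{theorem}\label{t1}
Let $G$ be a connected reductive group in characteristic different from $2$, and let $G/H$ be quasi-affine. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G/H$ has property {\rm (AF)};
\item either $G/H$ is affinely closed, or $c(G/H)\leqslant 1$ and $G/H_1$ is spherical for every toric extension $H_1$ of $H$.
\end{enumerate}
\end{theorem}

Following \cite{AT01}, let $a(G/H)$ be the largest modality of an affine embedding of $G/H$, that is, the largest number of parameters of a family of orbits in such an embedding. Property (AF) means that $a(G/H)=0$. Thus Theorem \ref{t1} follows from the next result, which is contained in Theorem \ref{main} below.

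\begin{theorem}\label{t2}
In the setting of Theorem {\rm \ref{t1}}, put $c=c(G/H)$. If $G/H$ is affinely closed or $c=0$, then $a(G/H)=0$. Otherwise
\[
a(G/H)=\begin{cases}
c&\text{if $c(G/H_1)=c$ for some toric extension $H_1$,}\\
c-1&\text{if there is no such extension.}
\end{cases}
\]
\end{theorem}

In characteristic zero, both theorems are proved in \cite{AT01} for reductive $H$. For arbitrary $H$, that paper gives Theorem \ref{t1} when $c\leqslant 1$, the bound $a(G/H)\geqslant c(G/H_1)$ for every toric extension $H_1$, and, in substance, the fact that $a(G/H)=c\geqslant 1$ forces a toric extension of complexity $c$. Its embeddings come from affine cones over Akhiezer's projective embeddings of $G/H_1$ \cite{Ak85}, \cite{Ak88}, so the method needs a torus in $N_G(H)/H$. When $H$ is not reductive, this group may have a unipotent identity component \cite{AT01}, and may even be finite \cite{AT05}. This is the case that was left open. Theorem \ref{t2} shows that there $a(G/H)=c-1$ whenever $c\geqslant 1$.

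Both theorems fail in characteristic $2$. However, the alternative between $c$ and $c-1$ persists in every characteristic and for every group having a Levi subgroup. Theorem \ref{main} decides between the two values for reductive groups in every characteristic and for all groups in characteristic zero.

These statements call for a description of affinely closed spaces. In characteristic zero, Arzhantsev and Tennova \cite{ATe05} extended Luna's theorem to nonreductive groups. They posed the problem in positive characteristic, and asked in particular whether (i) implies (ii) in the following theorem.

\begin{theorem}\label{t3}
Let $G$ be a connected affine algebraic group in any characteristic, and let $G/H$ be quasi-affine. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G/H$ is affinely closed;
\item every $H$-fixed point of an affine $G$-variety has a closed $G$-orbit;
\item no nonzero $H$-fixed vector of a $G$-module is an eigenvector of nontrivial weight for a Borel subgroup of $G$.
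\end{enumerate}
\end{theorem}

The new point here is the implication (i)$\Rightarrow$(ii). The equivalence of (ii) and (iii) is essentially the instability theorem of Bogomolov and Kempf; see \cite{Ke78}, \cite[\S7]{Gr97}.

Popov \cite[Thm.\;1]{Po21} proved that all orbit closures of all actions of $G$ have finitely many orbits exactly when $G$ is a torus or the product of a torus and $\Ga$. For linear actions the list is longer.

\begin{theorem}\label{t4}
Let $G$ be a connected affine algebraic group in any characteristic. Every orbit closure in every finite-dimensional $G$-module has finitely many orbits if and only if $G$ is unipotent, a torus, the direct product of a torus and $\Ga$, ${\rm SL}_2$, or ${\rm PGL}_2$.
\end{theorem}

For reductive groups in characteristic zero this follows from \cite{AT01}.

In place of toric extensions we use invariant valuations, as in \cite{LV83}, \cite{Kn93}. We start with a valuation centred in the boundary of some affine embedding and deform it by means of a valuation of $k[G]$, until it takes both signs on regular functions. The deformation makes the orbits in its centre small, and the two signs allow that centre to be a divisor in an affine embedding. For reductive $G$, the deformation is a form of Knop's translation by central valuations \cite{Kn93}, and its effect is the horospherical contraction of \cite{Po86}, \cite{Gr92}. On the unipotent radical we give each coordinate a pole that dominates its cocycle; this device is used for two-dimensional unipotent groups in \cite[proof of Prop.\;2]{Po21}.

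Sections 2 and 3 fix the notation and state the known results that we use. The central result, Theorem \ref{main}, is stated in Section 4. Sections 5 and 6 prepare its proof, which occupies Section 7. Theorems \ref{t3} and \ref{t4} are proved in Section 8.

\section{Conventions and notation}

The ground field $k$ is algebraically closed, of characteristic $p\geqslant 0$. Algebraic groups are reduced, subgroups are closed, and modules are rational. For standard facts see \cite{Bo91}, \cite{PV94}.

Throughout, $G$ is a connected affine algebraic group, $U$ is its unipotent radical, and $N$ is a maximal connected unipotent subgroup. We put
\[
X=G/H,\qquad R=k[X],\qquad K=k(X),
\]
and assume that $X$ is quasi-affine. Then $K=\Frac R$, but $R$ need not be finitely generated. The action on functions is $(gf)(x)=f(g^{-1}x)$, and $G$ acts on itself by left translations.

A \emph{Levi subgroup} is a subgroup $L$ that maps isomorphically onto $G/U$. One exists if $p=0$, if $G$ is reductive, or if $G$ is solvable. Whenever $L$ is mentioned, we assume that it exists and fix it, together with a Borel subgroup $B$ of $L$ and a maximal torus $T$ of $B$.

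Valuations are $\Q$-valued and trivial on $k$, with $v(0)=+\infty$. A valuation $v$ of a $k$-domain $A$ of finite transcendence degree defines the graded domain
\[
\gr_vA=\bigoplus_{s\in\Q}\{v\geqslant s\}/\{v>s\}.
\]
The residue field $k(v)$ of $\Frac A$ lies in $\Frac(\gr_vA)$. We call $v$ \emph{full} if $\td\gr_vA=\td A$. Equivalently, $v$ is trivial or $\td k(v)=\td A-1$. \emph{The restriction of a full valuation to a subfield $K'$ is full.} This is Abhyankar's inequality: homogeneous elements that are algebraically independent over $\gr_vK'$ lift to elements that are algebraically independent over $K'$.

A valuation of $K$ is \emph{admissible} if it is positive at some nonzero element of $R$. It is \emph{indefinite} if it takes both positive and negative values on $R\setminus\{0\}$.

\section{Modality and complexity}

The \emph{modality} of a $G$-variety $Y$ is
\[
\md(G:Y)=\max_Z\,\td k(Z)^G,
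\]
where $Z$ runs over the closed irreducible $G$-stable subsets. By Rosenlicht's theorem, $\td k(Z)^G$ is the codimension of a general orbit in $Z$, so the modality is zero exactly when there are finitely many orbits. We put
\[
a(X)=\max_Y\,\md(G:Y),\qquad c(X)=\td K^B,
\]
where $Y$ runs over the affine embeddings of $X$.

By \cite{Vi86} and, in any characteristic, \cite[Thm.\;2.2]{Kn95}, a closed irreducible $B$-stable subset $Z$ of an irreducible $L$-variety $Y$ satisfies $\td k(Z)^B\leqslant\td k(Y)^B$. Hence
\begin{equation}\label{upper}
a(X)\leqslant c(X).
\end{equation}

Let $M_\lambda\subseteq R$ be the space of $B$-eigenvectors of weight $\lambda$. Let $\Gamma$ be the monoid of all $\lambda$ with $M_\lambda\neq0$, and let $\Lambda$ be its $\Q$-span. We use three facts about eigenvectors.
\begin{enumerate}[\rm(E1)]
\item On an irreducible quasi-affine $L$-variety, finitely many $B$-invariant rational functions can be written as $f_j/f_0$, where $f_0,f_1,\ldots$ are regular $B$-eigenfunctions of one weight. This follows from the Lie--Kolchin theorem.
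\item If $Z$ is a closed $L$-stable subvariety of an affine $L$-variety $Y$, then every $B$-eigenvector in $k[Z]$ has a power that lifts to a $B$-eigenvector in $k[Y]$ \cite{Gr92}.
\item A commutative rational $L$-algebra is integral over the subalgebra generated by the $L$-translates of its $B$-eigenvectors \cite{Gr92}.
\end{enumerate}

A valuation $v$ of $K$ is \emph{central} if it is $L$-invariant and trivial on $K^B$. It then has one value $\ell_v(\lambda)$ on each $M_\lambda\setminus\{0\}$, and $\ell_v$ extends to a linear form on $\Lambda$. Let $\mathcal V$ be the set of these forms. Identify $\Lambda$ with its dual by restricting a scalar product on the weight space of $T$ that is invariant under the Weyl group. We need Knop's theorem on the little Weyl group; see \cite[9.2]{Kn93}, \cite[7.4]{Kn94} for $p=0$, and the section on arbitrary $G$-varieties in \cite{Kn14} for $p>2$.
\begin{enumerate}[\rm(K)]
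\item[\rm(K)] If $G$ is reductive and $p\neq2$, then $\mathcal V$ is a closed chamber of a finite group $W_X$ generated by orthogonal reflections of $\Lambda$. It contains the restrictions to $\Lambda$ of all antidominant linear forms.
\end{enumerate}

If $p=0$, let $R=\bigoplus_{\lambda\in\Gamma}R_\lambda$ be the isotypic decomposition under $L$, and put $\mathfrak u={\rm Lie}\,U$. Define
\begin{align*}
\mathcal T_1&=\{\nu-\lambda-\mu\mid R_\lambda R_\mu\text{ has a nonzero projection to }R_\nu\}\setminus\{0\},\\
\mathcal T_2&=\{\nu-\lambda\mid \mathfrak uR_\lambda\text{ has a nonzero projection to }R_\nu\}.
\end{align*}
The set $\mathcal T_2$ may contain $0$. A weight $\lambda\in\Gamma$ is \emph{big} if there are $c(X)$ algebraically independent ratios of elements of $M_\lambda$. The sum of a big weight and any element of $\Gamma$ is big.

\section{Main result: statement}

By \eqref{upper}, $a(X)=0$ if $c(X)=0$. Clearly $a(X)=0$ if $X$ is affinely closed. The following theorem treats the other spaces.

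\begin{theorem}\label{main}
Let $G$ have a Levi subgroup. Suppose that $X$ is not affinely closed and that $c=c(X)\geqslant1$.
\begin{enumerate}[\rm(a)]
\item The number $a(X)$ equals $c$ or $c-1$.
\item If $G$ is reductive, then $a(X)=c$ if and only if
\begin{enumerate}
\item[\rm(V)] some central valuation of $K$ is admissible.
\end{enumerate}
\item If $G$ is reductive and $p\neq2$, then $a(X)=c$ if and only if
\begin{enumerate}
\item[\rm(T)] $c(G/H_1)=c$ for some toric extension $H_1$ of $H$.
\end{enumerate}
\item If $p=0$, then $a(X)=c$ if and only if
\begin{enumerate}
\item[\rm(W)] some linear form on $\Lambda$ is strictly positive on $\mathcal T_1\cup\mathcal T_2$, vanishes at some big weight, and is positive at some element of $\Gamma$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remarks}\

1. Let $p=0$ and $G={\rm SL}_3\times{\rm SL}_3$. Let $H$ be the unipotent group whose Lie algebra is spanned by $(e,e^2)$ and $(e^2,e)$, where $e$ is a regular nilpotent matrix. This is the example of \cite{AT01} in which $N_G(H)^0$ is unipotent. As $H$ meets a general Borel subgroup trivially, $c=14-10=4$. Hence $a(G/H)=3$.

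2. Let $p=0$ and $X=G=T\ltimes U$, with $T$ and $U$ nontrivial. Then $c=\dim U$, the weight $0$ is big, $\mathcal T_1$ is empty, and $\mathcal T_2$ is the set of weights of $T$ in $\mathfrak u$. So $a(G)=\dim U$ if these weights lie in an open half-space, and $a(G)=\dim U-1$ otherwise.

3. Part (c) is false for $p=2$. Let ${\rm SO}_3\subset{\rm SL}_3$ be the stabilizer of $x^2+yz$, and let $X=({\rm SL}_3/{\rm SO}_3)\times{\rm SL}_2$ and $G={\rm SL}_3\times{\rm SL}_2$. The group ${\rm SO}_3$ has a dense orbit on flags consisting of a secant of the conic and a point on it. So the first factor is spherical and $c=1$. The semisimple group ${\rm SO}_3$ is centralized only by scalars, so it has finite index in its normalizer. Thus every toric extension is the product of ${\rm SO}_3$ and a maximal torus of ${\rm SL}_2$, and is spherical. On the other hand, ${\rm SO}_3$ fixes the vector $(1,0,0)$, whose ${\rm SL}_3$-orbit is not closed. By Lemma \ref{centre} below, the first factor has an admissible invariant valuation. Its tensor product with the trivial valuation of $k[{\rm SL}_2]$ is central and admissible. Hence $a(X)=1$ by (b).
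\end{remarks}

\section{Auxiliary results: valuations and affine embeddings}

No Levi subgroup is needed in this section.

\subsection{A family of invariant valuations}
Let $u$ be a $G$-invariant valuation of $k[G]$, and let $v$ be any valuation of $R$. A finite-dimensional subspace of a valued algebra has an \emph{adapted} basis: one for which the value of a linear combination is the least value of a basis vector occurring in it. Write a nonzero $F\in k[G]\otimes R$ as $\sum c_{ij}e_i\otimes e'_j$, with $(e_i)$ adapted to $u$ and $(e'_j)$ adapted to $v$. For rational $\e\geqslant0$ put
\begin{equation}\label{w}
w_\e(F)=\min\{\e u(e_i)+v(e'_j)\mid c_{ij}\neq0\}.
\end{equation}
This is the order function of the tensor product of the filtrations defined by $\e u$ and $v$, so it does not depend on the bases. The associated graded algebra is $\gr_{\e u}k[G]\otimes\gr_vR$, which is a domain because $k$ is algebraically closed. Thus $w_\e$ is a valuation. It extends to $k(G\times X)$, restricts to $v$ on $1\otimes K$, and is full if $u$ and $v$ are. By \eqref{w}, the value $w_\e(F)$ is a continuous function of $\e\geqslant0$ for each nonzero $F\in k(G\times X)$.

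Let $\Delta\colon R\to k[G]\otimes R$ be the injective homomorphism given by $(\Delta f)(g,x)=f(gx)$. It extends to the fraction fields. We define
\[
v_\e=w_\e\circ\Delta.
\]

\begin{lemma}\label{family}
\begin{enumerate}[\rm(i)]
\item The valuation $v_\e$ is $G$-invariant. It is full if $u$ and $v$ are.
\item For $f\in R$ we have $v_0(f)=\min_{g\in G}v(gf)$. In particular, $v_0=v$ if $v$ is invariant.
\item For $\e>0$, the $G$-algebra $\gr_{v_\e}R$ embeds in $\gr_uk[G]\otimes\gr_vR$, where $G$ acts on the first factor only.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Delta$ is equivariant when $G$ acts on the first factor of $k[G]\otimes R$ only, and $w_\e$ is invariant for this action. This gives (i) and (iii). If $\Delta f=\sum_j\varphi_j\otimes e'_j$, then $g^{-1}f=\sum_j\varphi_j(g)e'_j$. So both sides in (ii) equal $\min\{v(e'_j)\mid\varphi_j\neq0\}$.
\end{proof}

The valuation $v_0$ is the usual invariant valuation attached to $v$; cf.\ \cite{LV83}.

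\subsection{Passing between valuations and embeddings}

\begin{lemma}\label{centre}
Let $X\to Y$ be a dominant $G$-morphism to an irreducible affine $G$-variety, and let $Z\subsetneq Y$ be closed, irreducible and $G$-stable. Then $K$ has a full $G$-invariant valuation that is nonnegative on $k[Y]$ and is positive there exactly on the ideal $I(Z)$ of $Z$. In particular, this valuation is admissible.
\end{lemma}

\begin{proof}
On the normalized blow-up of $Y$ along $Z$, choose a prime divisor dominating $Z$. Extend its valuation to a full valuation $v$ of $K$: take the Gauss extension along a transcendence basis of $K/k(Y)$, and then any extension to $K$. This $v$ has the required signs on $k[Y]$. Since $k[Y]$ and $I(Z)$ are $G$-stable, so does $v_0$. Now apply Lemma \ref{family}(i), with $u$ trivial.
\end{proof}

\begin{lemma}\label{realize}
Let $v$ be an admissible $G$-invariant valuation of $K$.
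\begin{enumerate}[\rm(i)]
\item Given finitely many elements of $R$ of nonnegative value, there is an affine embedding $Y$ of $X$ such that $k[Y]$ contains them and $v\geqslant0$ on $k[Y]$. The ideal $\{v>0\}$ of $k[Y]$ defines a nonempty irreducible $G$-stable subset $Z\subseteq Y\setminus X$, and $k[Z]$ is a $G$-subalgebra of $\gr_vR$.
\item If $v$ is indefinite, then $Y$ can be chosen so that $k(Z)$ contains any given finite subset of $k(v)$. Consequently $a(X)\geqslant\td k(v)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $0\neq h\in R$ with $v(h)>0$, and a finite-dimensional subspace $E\subset R$ generating the field $K$. For large $n$ we have $v\geqslant0$ on $h^nE$. Let $A$ be the algebra generated by the $G$-translates of $h$, of $h^nE$ and of the given elements. It is finitely generated and $G$-stable, $\Frac A=K$, and $v\geqslant0$ on $A$.

Put $Y=\Spec A$. The $G$-morphism $X\to Y$ is birational, so it is an isomorphism over a nonempty open set, which may be taken $G$-stable. As $X$ is homogeneous, this morphism is an open embedding. The ideal $\{v>0\}$ of $A$ is prime, $G$-stable and contains $h$. The quotient by it lies in the degree zero part of $\gr_vR$. This proves (i).

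(ii) Let $f,f'\in R$ be nonzero, with $v(f)=v(f')=s\neq0$. Choose $0\neq h'\in R$ whose value has the opposite sign, and positive integers $m,n$ with $ms+nv(h')=0$. Multiplying $f$ and $f'$ by $f'^{\,m-1}h'^{\,n}$, we write $f/f'$ as a ratio of elements of $R$ of value zero. So every nonzero element of $k(v)$ is the residue of such a ratio. Apply (i) to the numerators and denominators.
\end{proof}

\section{Auxiliary results: contraction}

We call a $G$-algebra \emph{contracted} if it embeds equivariantly in $k[G/N]\otimes D$ for some $k$-domain $D$ with trivial $G$-action.

\subsection{Contracted algebras}

\begin{lemma}\label{contracted}
Let $A$ be a contracted $G$-algebra.
\begin{enumerate}[\rm(i)]
\item If $A=k[Z]$ for an affine $G$-variety $Z$, then all orbits in $Z$ have dimension at most $\dim G/N$.
\item The group $U$ acts trivially on $A$, and $(\Frac A)^B=(\Frac A)^G$.
\item If $p=0$, the $L$-isotypic components satisfy $A_\lambda A_\mu\subseteq A_{\lambda+\mu}$.
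\end{enumerate}
\end{lemma}

\begin{proof}
Any finite subset of $A$ lies in $k[G/N\times Q]$ for an irreducible affine variety $Q$ with trivial action. In (i) we get a dominant $G$-morphism $G/N\times Q\to Z$, which bounds the dimension of general orbits, hence of all orbits.

The normal subgroup $U\subseteq N$ acts trivially on $G/N$, and $B$ has a dense orbit there by the Bruhat decomposition. So a $B$-invariant rational function on $G/N\times Q$ is constant on general $G$-orbits. This gives (ii).

For $p=0$, the isotypic components of $k[G/N]$ are the weight spaces for the right action of a maximal torus normalizing $N$. This gives (iii).
\end{proof}

\subsection{A contracting valuation of the group}

\begin{proposition}\label{u}
The algebra $k[G]$ has a full $G$-invariant valuation $u$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $\gr_uk[G]$ is contracted;
\item $u(\varphi)\leqslant0$ for every $\varphi\neq0$, with equality only if $\varphi$ is a linear combination of characters of $G$;
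\item if $G$ is reductive, then the value of $u$ at a $B$-eigenvector depends only on its weight.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reductive groups.} Let $\gamma\colon\Gm\to T$ be the sum of the positive coroots. We may take for $N$ the unipotent radical of the Borel subgroup opposite to $B$. For $n\in N$, the element $n_t=\gamma(t)^{-1}n\gamma(t)$ is a regular function of $t\in\mathbf A^1$, and $n_0=1$. To $\varphi\in k[G]$ attach
\[
\Phi(g,g',t)=\varphi(g\gamma(t)g')\in k[G\times G][t,t^{-1}],
\]
and let $u(\varphi)$ be the lowest exponent of $t$ in $\Phi$. The homomorphism $\varphi\mapsto\Phi$ is injective and commutes with left translations in $g$. So $u$ is an invariant valuation. It is full, being a restriction of the $t$-adic valuation.

We have $\Phi(gn,g',t)=\Phi(g,n_tg',t)$. Hence the lowest term of $\Phi$ is unchanged under $g\mapsto gn$. Taking lowest terms therefore embeds $\gr_uk[G]$ in $k[G/N]\otimes k[G][t,t^{-1}]$, which is (i).

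The longest element of the Weyl group takes $\gamma$ to $\gamma^{-1}$. So the set of exponents occurring in $\Phi$ is symmetric about $0$, and $u(\varphi)\leqslant0$. If equality holds, then $\Phi$ does not depend on $t$, and $\varphi$ is invariant under all conjugates of $\gamma(\Gm)$. These generate the derived group of $G$, the quotient by which is a torus. This proves (ii).

If $\varphi$ is a $B$-eigenvector of weight $\lambda$, then for $b\in B$ and $n\in N$,
\[
\Phi(bn,g',t)=\lambda(b)^{-1}\,t^{-\langle\lambda,\gamma\rangle}\,\varphi(n_tg').
\]
As $BN$ is dense in $G$, we get $u(\varphi)=-\langle\lambda,\gamma\rangle$. This proves (iii).

\emph{Arbitrary groups.} Choose a chain $U=U_0\supset U_1\supset\dots\supset U_m=\{1\}$ of connected subgroups, with $U_i$ normal in $U_{i-1}$ and $U_{i-1}/U_i\cong\Ga$. Put $A_i=k[G/U_i]$. Let $u_0$ be the valuation of $A_0$ just constructed for the reductive group $G/U$. We extend it, one step at a time, to invariant valuations $u_i$ of $A_i$.

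The morphism $G/U_i\to G/U_{i-1}$ is a torsor for the right action of $U_{i-1}/U_i\cong\Ga$. By induction its base is affine, so the torsor is trivial. Thus $G/U_i$ is affine and $A_i=A_{i-1}[x_i]$, where $\Ga$ acts by adding constants to $x_i$. Left and right translations commute, so
\[
gx_i-x_i\in A_{i-1}\quad\text{for every }g\in G.
\]
These differences span a finite-dimensional space. Hence there is an integer $n_i>0$ such that $u_{i-1}(gx_i-x_i)>-n_i$ for all $g$. Define
\[
u_i\Big(\sum_j\varphi_jx_i^j\Big)=\min_j\big(u_{i-1}(\varphi_j)-jn_i\big),\qquad\varphi_j\in A_{i-1}.
\]
This is a valuation, and $gx_i$ has the same value and the same initial form as $x_i$. It follows that $u_i(g\varphi)\geqslant u_i(\varphi)$ for all $g$ and $\varphi$, so $u_i$ is invariant. Moreover, $\gr_{u_i}A_i$ is a polynomial ring over $\gr_{u_{i-1}}A_{i-1}$ in one $G$-fixed variable. Therefore $u=u_m$ is full and satisfies (i). Since all $n_i$ are positive, it also satisfies (ii).
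\end{proof}

From now on, $v_\e$ and $w_\e$ are formed with this $u$. By Lemma \ref{family}(iii) and Proposition \ref{u}(i),
\begin{equation}\label{contr}
\text{$\gr_{v_\e}R$ is contracted for every $v$ and every $\e>0$.}
\end{equation}

\subsection{Obtaining both signs}

\begin{proposition}\label{signs}
Let $v$ be an admissible $G$-invariant valuation of $K$. Then $v_\e$ is trivial or indefinite for some rational $\e>0$.
\end{proposition}

\begin{proof}
Take $0\neq h\in R$ with $v(h)>0$. By \eqref{w} and Proposition \ref{u}(ii), the function $\eta(\e)=v_\e(h)$ is the minimum of finitely many affine functions with rational coefficients and nonpositive slopes. Also $\eta(0)=v(h)>0$.

Suppose that all these slopes are zero. By Proposition \ref{u}(ii), we then have $\Delta h=\sum_\chi\chi\otimes h_\chi$, where $\chi$ runs over distinct characters of $G$. Choose $\chi$ with $h_\chi\neq0$. The function $h_\chi$ is a $G$-eigenvector in the module generated by $h$. So $v(h_\chi)>0$, and $h_\chi$ is invertible in $R$ because $X$ is homogeneous. By continuity, $v_\e(h_\chi)>0>v_\e(h_\chi^{-1})$ for small $\e>0$.

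Suppose now that some slope is negative. Then the concave function $\eta$ has a rational zero $\e_0>0$, is positive before $\e_0$, and is negative after it. If $v_{\e_0}$ is trivial, we are done. Otherwise take $0\neq f\in R$ with $v_{\e_0}(f)\neq0$. The sign of $v_\e(f)$ is constant near $\e_0$. On one side of $\e_0$ it is opposite to the sign of $\eta(\e)$, and there $v_\e$ is indefinite.
\end{proof}

\section{Main result: proof}

We keep the assumptions of Theorem \ref{main}.

\vskip 1mm
1. \emph{Proof of} (a). Let $v$ be an admissible $G$-invariant valuation, and let $v'=v_\e$ be given by Proposition \ref{signs}. If $v'$ were trivial, then $R=\gr_{v'}R$ would be contracted. Lemma \ref{contracted}(ii) would give $K^B=K^G=k$, contrary to $c\geqslant1$. So $v'$ is indefinite.

Let $\kappa\subseteq k(v')$ be the residue field of the restriction of $v'$ to $K^B$. Its elements are $B$-invariant. By \eqref{contr} and Lemma \ref{contracted}(ii), they are $G$-invariant. Lemma \ref{realize}(ii) therefore gives
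\begin{equation}\label{lower}
a(X)\geqslant\td\kappa.
\end{equation}

As $X$ is not affinely closed, Lemma \ref{centre} provides such a $v$ which is full. Then $v'$ is full, and so is its restriction to $K^B$. Thus $\td\kappa\geqslant c-1$. Together with \eqref{upper}, this proves (a).

\vskip 1mm
2. \emph{A consequence of $a(X)=c$.} Let $Y$ be an affine embedding, and let $Z\subseteq Y$ be closed, irreducible and $G$-stable, with $\td k(Z)^G=c$. Since $K^G=k$, we have $Z\neq Y$. Let $v$ be the valuation given by Lemma \ref{centre} for $Z$.

Apply (E1) to $c$ algebraically independent elements of $k(Z)^G$, and then apply (E2) with a common exponent. We obtain a weight $\lambda$ and functions $f_0,\ldots,f_c\in M_\lambda\cap k[Y]$, none of them in $I(Z)$, such that
\begin{equation}\label{phi}
\begin{gathered}
\text{the functions $\varphi_j=f_j/f_0\in K^B$, $1\leqslant j\leqslant c$, restrict to}\\
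\text{algebraically independent $G$-invariant functions on $Z$.}
\end{gathered}
\end{equation}
In particular, the residues of the $\varphi_j$ in $k(v)$ are algebraically independent. So $v$ is trivial on $k(\varphi_1,\ldots,\varphi_c)$, and hence on its algebraic extension $K^B$. Thus $v$ is central and admissible.

\vskip 1mm
3. \emph{Proof of} (b). Step 2 shows that $a(X)=c$ implies (V). Conversely, let $v$ be central and admissible. If $0\neq f\in M_\mu$, then $\Delta f$ lies in the tensor product of $R$ with the space of $B$-eigenvectors of weight $\mu$ in $k[G]$. By Proposition \ref{u}(iii), $u$ has a constant value $u_\mu$ on the nonzero elements of that space. So \eqref{w} gives
\[
v_\e(f)=v_0(f)+\e u_\mu=\ell_v(\mu)+\e u_\mu .
\]
By (E1), every $v_\e$ is trivial on $K^B$. In Step 1 we therefore have $\kappa\cong K^B$, and \eqref{lower} gives $a(X)=c$.

\vskip 1mm
4. \emph{Proof of} (c). By (b), it suffices to show that (T) and (V) are equivalent. For $p=0$, the implication (V)$\Rightarrow$(T) is due to Knop \cite[7.9]{Kn94}, in the form given in \cite{AT01}.

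Assume (T). The torus $S=H_1/H$ acts on $X$ and commutes with $G$. The field $K^B$ is algebraic over $(K^B)^S=k(G/H_1)^B$. As $S$ is connected, it acts trivially on $K^B$. The action of $S$ defines a nontrivial $G$-invariant $\mathbf Z$-grading of $R$. After reversing the grading if necessary, some component of positive degree is nonzero. The lowest degree occurring in a function is then an admissible $G$-invariant valuation. It is trivial on $K^S\supseteq K^B$, so (V) holds.

Assume (V), and let $v$ be central with $v(h)>0$, where $0\neq h\in R$. The module generated by $h$ contains a $B$-eigenvector, whose weight $\lambda$ satisfies $(\ell_v,\lambda)>0$. As $\lambda$ is dominant, $-\lambda\in\mathcal V$ by (K). Any two points $x,y$ of a closed chamber of $W_X$ satisfy $(x,y)\geqslant(wx,y)$ for all $w\in W_X$. Hence $(w\ell_v,\lambda)\geqslant(\ell_v,\lambda)>0$, and $\ell=\sum_ww\ell_v$ is a nonzero $W_X$-fixed vector. So $\ell$ and $-\ell$ both lie in $\mathcal V$. Rescale $\ell$ to be integral on $\Gamma$, and let $v^+,v^-$ be central valuations with the forms $\ell,-\ell$.

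For $s\in\mathbf Z$ put
\[
R^s=\{f\in R\mid v^+(f)\geqslant s,\ v^-(f)\geqslant-s\}.
\]
These are $G$-submodules, $R^sR^t\subseteq R^{s+t}$, and $M_\mu\subseteq R^{\ell(\mu)}$. Their sum is direct. Indeed, $R^s\cap\sum_{t>s}R^t$ is a submodule with no $B$-eigenvector, since the weight $\mu$ of one would satisfy both $\ell(\mu)>s$ and $\ell(\mu)\leqslant s$. By (E3), $R$ is integral over the graded algebra $\bigoplus_sR^s$.

Choose a finitely generated graded $G$-subalgebra $A$ of $\bigoplus_sR^s$ such that $K$ is algebraic over $\Frac A$ and $A\neq A\cap R^0$. We may also assume that $A$ contains elements $f_0,\ldots,f_c$ of one space $M_\mu$ with algebraically independent ratios $f_j/f_0$. The group $G\times\Gm$ acts on $\Spec A$, and $\Gm$ acts nontrivially. Let $x'$ be the image of the base point of $X$. The orbit $Gx'$ is open, hence $\Gm$-stable, and $H$ has finite index in $H'=G_{x'}$.

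The stabilizer of $x'$ in $G\times\Gm$ maps onto $\Gm$. So there are a cocharacter $\sigma$ of $G$ and an integer $m\neq0$ with $\sigma(t)x'=t^m\cdot x'$. The torus $\sigma(\Gm)$ normalizes $H'$. Being connected, it acts trivially on the finite group $H'/H^0$, so it normalizes $H$. It is not contained in $H$, since otherwise $\Gm$ would fix $Gx'$ pointwise. Thus $H_1=H\sigma(\Gm)$ is a toric extension. The ratios $f_j/f_0$ have degree zero, so they are invariant under $H_1/H$. Hence $c(G/H_1)=c$.

\vskip 1mm
5. \emph{Proof of} (d): \emph{sufficiency.} Let $\ell$ be a form as in (W). For $f=\sum f_\mu$ with $f_\mu\in R_\mu$, put
\begin{equation}\label{vl}
v(f)=\min\{\ell(\mu)\mid f_\mu\neq0\}.
\end{equation}
Since $\ell>0$ on $\mathcal T_1$, this defines an $L$-invariant algebra filtration. Its graded algebra $\bar R$ is $R$ as an $L$-module, and $\bar R_\mu\bar R_\nu\subseteq\bar R_{\mu+\nu}$. Highest weight vectors multiply in $\bar R$ as they do in $R$, so they span a domain. Hence $\bar R$ is a domain (see \cite{Po86}), and $v$ is a valuation. It is admissible, and it is trivial on $K^B$ by (E1). Since $\ell>0$ on $\mathcal T_2$, every element of $\mathfrak u$ strictly raises $v$ on $R\setminus\{0\}$. So $U$ preserves $v$ and acts trivially on $\bar R$.

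Let $\lambda$ be a big weight with $\ell(\lambda)=0$, and let $f,f'\in M_\lambda$ be nonzero. We claim that the residue of $f/f'$ is $L$-invariant. Let $V$ be the simple $L$-module with highest weight $\lambda$ and highest weight vector $e$. Let $\alpha,\beta\colon V\to\bar R_\lambda$ be the $L$-homomorphisms with $\alpha(e)=f$ and $\beta(e)=f'$. The $L$-homomorphism
\[
V\otimes V\to\bar R_{2\lambda},\qquad y\otimes z\mapsto\alpha(y)\beta(z)-\beta(y)\alpha(z),
\]
kills $e\otimes e$, which generates the isotypic component of type $2\lambda$. So it is zero. Evaluating it at $ge\otimes e$ gives $(gf)f'=(gf')f$ in $\bar R$ for $g\in L$, as claimed.

Choose $f_0,\ldots,f_c\in M_\lambda$ with algebraically independent ratios $f_j/f_0$. All $f_j$ have value zero, and the residues of the ratios are $G$-invariant and algebraically independent. Lemma \ref{realize}(i), applied to $f_0,\ldots,f_c$, gives an affine embedding of modality at least $c$.

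\vskip 1mm
6. \emph{Proof of} (d): \emph{necessity.} Let $a(X)=c$, and take $Y,Z,v,\lambda,f_j,\varphi_j$ from Step 2. The weight $\lambda$ is big. By \eqref{phi}, the function
\[
(\Delta f_j)(1\otimes f_0)-(\Delta f_0)(1\otimes f_j)
\]
vanishes on $G\times Z$. So it lies in $k[G]\otimes I(Z)$, and $w_0$ is positive at it. Since $w_0(\Delta f_0)=w_0(1\otimes f_0)=0$, we get $w_0(\Delta\varphi_j-1\otimes\varphi_j)>0$. By continuity, we can fix a rational $\e>0$ such that $v_\e$ is admissible and
\[
w_\e(\Delta\varphi_j-1\otimes\varphi_j)>0\qquad(j=1,\ldots,c).
\]
Then $\Delta\varphi_j$ and $1\otimes\varphi_j$ have the same residue for $w_\e$. These residues are algebraically independent, because $w_\e$ restricts to $v$ on $1\otimes K$. Hence $v_\e$ is trivial on $k(\varphi_1,\ldots,\varphi_c)$, and so it is central.

Put $\ell=\ell_{v_\e}$. Each subspace $\{v_\e\geqslant s\}$ of $R$ is an $L$-submodule, and is therefore generated by its highest weight vectors. So $v_\e$ is given by \eqref{vl}. In particular, $\ell\geqslant0$ on $\mathcal T_1$, and $\ell(\mu)>0$ for some $\mu\in\Gamma$.

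The algebra $\gr_{v_\e}R$ is contracted by \eqref{contr}. A zero of $\ell$ in $\mathcal T_1$ would contradict Lemma \ref{contracted}(iii), so $\ell>0$ on $\mathcal T_1$. By Lemma \ref{contracted}(ii), $U$ acts trivially on $\gr_{v_\e}R$. Thus $\mathfrak u$ strictly raises $v_\e$, and $\ell>0$ on $\mathcal T_2$.

Finally, $u\leqslant0$ gives $\ell(\lambda)=v_\e(f_0)\leqslant v(f_0)=0$. So $\ell$ vanishes at $m\lambda+n\mu$ for some integers $m\geqslant1$ and $n\geqslant0$. This weight is big, and (W) holds. The proof of Theorem \ref{main}, and with it of Theorems \ref{t1} and \ref{t2}, is complete.\hfill$\square$

\section{Affinely closed spaces and linear actions}

\begin{proof}[Proof of Theorem {\rm\ref{t3}}]
(i)$\Rightarrow$(ii). Suppose that an $H$-fixed point of an affine $G$-variety has a nonclosed orbit. Lemma \ref{centre}, applied to the closure of this orbit and a component of its boundary, gives an admissible invariant valuation of $K$. Lemma \ref{realize}(i) then gives a nontrivial affine embedding of $X$.

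(ii)$\Rightarrow$(iii). An eigenvector of nontrivial weight has $0$ in the closure of its orbit.

(iii)$\Rightarrow$(i). Let $Y\neq X$ be an affine embedding. The ideal of $Y\setminus X$ contains a nonzero finite-dimensional $G$-submodule $E$ on which $U$ acts trivially. The corresponding morphism $Y\to E^*$ sends the boundary to $0$ and the base point to an $H$-fixed vector $e\neq0$. So $e$ is unstable for the reductive group $\bar G=G/U$. Let $\bar H$ be the image of $H$ in $\bar G$.

Fix an invariant norm on cocharacters of $\bar G$. Kempf's theorem \cite{Ke78} gives a parabolic subgroup $P\supseteq\bar G_e$ and a $P$-conjugacy class of nontrivial cocharacters defining $P$. Each maximal torus $T'$ of $P$ contains one member of the class, and this member is dual to a positive multiple of the point nearest to $0$ in the convex hull of the $T'$-weights of $e$. Hence $P$ has a nontrivial dominant character $\chi$ whose restriction to each $T'$ is a positive multiple of that point.

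It follows that $\chi$ is trivial on every subtorus of $P$ fixing $e$, and so on $\bar H^0$. Replacing $\chi$ by a multiple, we may assume that it is trivial on $\bar H$. The highest weight vector of the simple $\bar G$-module with highest weight $\chi$ is a $P$-eigenvector with character $\chi$. It is fixed by $H$, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t4}}]
Suppose first that $G$ is on the list. Orbits of unipotent groups in affine varieties are closed \cite[Thm.\;2]{Ro61}. Tori and products of a torus and $\Ga$ are covered by \cite[Thm.\;1]{Po21}. Let $G$ be ${\rm SL}_2$ or ${\rm PGL}_2$. The boundary of an orbit has dimension at most $2$, so it contains finitely many two-dimensional orbits. A one-dimensional orbit would be complete, so there is none. An affine orbit closure has at most one fixed point, because invariants separate closed orbits. Thus there are finitely many orbits in all.

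Conversely, let $G$ have the finiteness property and not be unipotent. Every affine $G$-variety embeds in a $G$-module, so $X=G$ has property (AF). A faithful module contains a vector of nontrivial weight for a maximal torus, and its orbit is not closed. By Lemma \ref{centre}, $k(G)$ has a full admissible invariant valuation $v$. Let $v'=v_\e$ be given by Proposition \ref{signs}.

If $v'$ is trivial, then $k[G]$ is contracted, and Lemma \ref{contracted}(i) gives $\dim N=0$. If $v'$ is indefinite, then $\td k(v')=\dim G-1$. Lemma \ref{realize} gives an affine embedding of $G$ containing a $G$-stable prime divisor $Z$ with $k[Z]$ contracted. By Lemma \ref{contracted}(i),
\[
0=a(G)\geqslant(\dim G-1)-\dim G/N=\dim N-1.
\]
In both cases $\dim N\leqslant1$. So $G$ is a torus, a semidirect product of a torus and $\Ga$, or a reductive group of semisimple rank one. Two cases remain to be excluded.

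A noncommutative semidirect product of a torus and $\Ga$ maps onto the group of invertible matrices $\left(\begin{smallmatrix}t&0\\ s&1\end{smallmatrix}\right)$. This group acts on $k^2$ with an open orbit and a line of fixed points; cf.\ \cite[Prop.\;1]{Po21}.

A reductive group of semisimple rank one that is not semisimple maps onto ${\rm PGL}_2\times\Gm$. This group acts on ${\rm Mat}_2\otimes{\rm Mat}_2$ by
\[
(g,t)(x\otimes y)=t\,(\det g)^{-1}\,gx\otimes gy .
\]
The closure of the orbit of $1\otimes1$ contains $x\otimes x$ for every matrix $x$. For $x$ of rank one, the line $\ker x$ is constant along the orbit of $x\otimes x$. Hence this closure has infinitely many orbits.
\end{proof}

\end{document}
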